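# Counting independent sets and colourings on random regular bipartite graphs without the cluster expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Lin, Lu and Mao gave deterministic approximation schemes for the hard-core partition function and the number of proper colourings of a random regular bipartite graph. We give a short, self-contained proof of all three of their theorems, with weaker hypotheses. The algorithm is one three-term recursion cut off at logarithmic depth. The analysis uses induction and first-moment bounds. It needs no cluster expansion, complex zeros, enumeration of connected sets or computer verification.

## 1. Introduction

Let $G$ be the union of $\Delta$ independent, uniformly random perfect matchings between two $n$-element sets $L$ and $R$. This is the model used in [1]. Section 6 shows that our results also hold for a uniformly random simple $\Delta$-regular bipartite graph. The hard-core partition function is $Z(G,\lambda)=\sum_I\lambda^{|I|}$, where $I$ ranges over the independent sets of $G$.

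An *FPTAS* is a deterministic algorithm that, given $\varepsilon\in(0,1)$, approximates its target within a factor $e^{\pm\varepsilon}$ in time polynomial in $n$ and $1/\varepsilon$. It works *for almost every $G$* if, with probability tending to 1 as $n\to\infty$ (whp), it is correct on $G$ for all $\varepsilon$. The degree $\Delta$, the fugacity $\lambda>0$ and the number of colours $q$ are constants. We take $\lambda$ rational; for real $\lambda$, count arithmetic operations instead of bit operations.

**Theorem A** (Liao, Lin, Lu and Mao [1]). *For almost every $G$ there is an FPTAS for*

- (a) *$Z(G,\lambda)$, if $\Delta\ge53$ and $\lambda\ge1$;*
- (b) *$Z(G,\lambda)$, if $\Delta$ is sufficiently large and $\lambda>(\ln\Delta)^4/\Delta$;*
- (c) *the number of proper $q$-colourings, if $q\ge3$ and $\Delta\ge100\lceil q/2\rceil^{10}$.*

### Previous work

Jenssen, Keevash and Perkins [2] introduced the polymer method for these problems, building on Helmuth, Perkins and Regts [3]. Independently of [1], they obtained an FPTAS for $\lambda>50\log^2\Delta/\Delta$ with $\Delta$ large, and for colourings with $\Delta\ge Cq^2\log^2q$.

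Chen, Galanis, Štefankovič and Vigoda [4] reached $\lambda>100\log\Delta/\Delta$ for $\Delta\ge53$, quoting (a) for the case $\lambda\ge1$. Narang and Perkins [5] obtained an FPTAS for $\lambda=\Omega(\log\Delta/\Delta)$ from spectral expansion alone. For large $\Delta$, randomized algorithms now cover every fugacity, by work of Kocurek, Oveis Gharan and Tjowasi [6]; see also [5]. For colourings, Li, Liu and Yang [7] obtained an FPTAS for $\Delta\ge9q\ln(q\Delta)$ by the polymer method. Another version of their preprint states one for all $q$ and all $\Delta\ge3$.

The deterministic polymer proofs share one scheme. They split each configuration into connected "polymers", count connected sets to verify the Kotecký–Preiss criterion [8], and invoke an algorithm for a truncated Taylor series or cluster expansion [2, 3]. Markov chains on polymers [9] avoid the expansion, but they are randomized and do not give Theorem A.

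### What is new

We prove the following two statements from scratch.

**Theorem 1.** *If $\Delta\ge42$ and $(1+\lambda)^{\Delta/3}\ge9\Delta^2$, then there is an FPTAS for $Z(G,\lambda)$ for almost every $G$.*

**Theorem 2.** *If $q,\Delta\ge3$ and $\sqrt\Delta\ge4q\ln\Delta$, then there is an FPTAS for the number of proper $q$-colourings for almost every $G$.*

These contain Theorem A. Since $2^{14}>9\cdot42^2$ and $2^{\Delta/3}/\Delta^2$ increases for $\Delta\ge9$, we have
$$2^{\Delta/3}\ge9\Delta^2\qquad(\Delta\ge42),\tag{1}$$
which gives (a). The threshold in Theorem 1 is $(9\Delta^2)^{3/\Delta}-1=(6+o(1))\ln\Delta/\Delta$, which gives (b). For (c), put $r=\lceil q/2\rceil\ge2$. At $\Delta=100r^{10}$ we have $\ln\Delta<10r$, so $\sqrt\Delta/\ln\Delta>r^4\ge8r\ge4q$. This ratio only grows for larger $\Delta$.

The improvement from 53 to 42 is a by-product, and the range in Theorem 2 is not new. The contribution is the proof, which has three simplifications.

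1. **One recursion replaces the polymer machinery.** Lemma 3 takes the place of the Kotecký–Preiss theorem, the bound on the number of connected sets, and the series algorithm.
2. **Phases are defined by expansion instead of size.** The sum for each phase is then exactly of the form that Lemma 3 handles, on every graph. Connected components never appear.
3. **Balanced independent sets are compared with those of one perfect matching.** This estimate does not involve $\lambda$ and needs no entropy calculations. Parts (a) and (b) then have a single proof.

The decomposition into phases and the weights we use come from [1, 2], as does the outline of Section 5. Truncating a recursion for ratios of partition functions is the method of Weitz [10] and of Bandyopadhyay and Gamarnik [11]. Recursive bounds on such ratios for polymers go back to Gruber and Kunz [12] and Dobrushin [13]. Lemma 4 is the standard union bound for expansion, as in [14]. The proofs of Theorems 1 and 2 assume no result from these papers.

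## 2. The algorithm

**Lemma 3.** *Fix $D\ge3$ and $C\ge1$. Let $H$ be a graph of maximum degree at most $D$ on a set $V$ of $m$ vertices. Let $w:2^V\to[0,\infty)$ satisfy $w(\emptyset)=1$ and*

- (i) *$w(A\cup B)=w(A)w(B)$ whenever $A,B$ are disjoint and no edge of $H$ joins them;*
- (ii) *$w(A)\le(9D)^{-|A|}$;*
- (iii) *$w(A)$ can be computed in time $C^{|A|}\operatorname{poly}(m)$.*

*Then there is an FPTAS for $\sum_{S\subseteq V}w(S)$.*

*Proof.* For disjoint $A,U\subseteq V$, put
$$\Xi(U)=\sum_{S\subseteq U}w(S),\qquad F(A,U)=\frac1{\Xi(U)}\sum_{S\subseteq U}w(A\cup S).$$
Let $u\in U$ and $U'=U\setminus\{u\}$. Splitting both sums according to whether $u\in S$ gives
$$\Xi(U)=\Xi(U')\bigl(1+F(\{u\},U')\bigr),\tag{2}$$
$$F(A,U)=\frac{F(A,U')+F(A\cup\{u\},U')}{1+F(\{u\},U')}.\tag{3}$$

Order $V$ as $v_1,\dots,v_m$. Let $d(A,U)$ be the number of vertices of $U$ with an $H$-neighbour in $A$. We evaluate $F(A,U)$ by two rules.

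- If $d(A,U)=0$, return $w(A)$. This is exact by (i).
- Otherwise apply (3), where $u$ is the first vertex of $U$ with a neighbour in $A$.

Let $F_t$ be this recursion cut off at depth $t$. That is, $F_0=0$, and $F_{t+1}$ follows the two rules with $F_t$ on the right side of (3). Clearly $F_t\ge0$. Put
$$\Phi(A,U)=(9D)^{-|A|}\Bigl(1+\frac1D\Bigr)^{d(A,U)},\qquad\theta=\frac D{D+1}+\frac2{3D}<1.$$
We claim that
$$|F_t(A,U)-F(A,U)|\le\theta^t\,\Phi(A,U).\tag{4}$$

In the second rule, deleting $u$ from $U$ lowers $d$ by one, and adding $u$ to the first argument raises $d$ by at most $D$. Since $(1+1/D)^D<3$, writing $\Phi=\Phi(A,U)$ we get
$$\Phi(A,U')=\frac D{D+1}\Phi,\qquad\Phi(A\cup\{u\},U')\le\frac\Phi{3D},\qquad\Phi(\{u\},U')\le\frac1{3D}.\tag{5}$$

For $t=0$, claim (4) says that $F\le\Phi$. This follows by induction on $|U|$. Under the first rule it is (ii). Under the second, the denominator of (3) is at least 1, and the numerator is at most $\theta\Phi$ by (5).

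Now assume (4) for $t$. The first rule makes no error. For the second, write (3) as $F=x/(1+y)$, and likewise write $F_{t+1}=x'/(1+y')$. Then
$$|F_{t+1}-F|=\frac{|(x'-x)-F\cdot(y'-y)|}{1+y'}\le\theta^t\Bigl(\frac D{D+1}\Phi+\frac\Phi{3D}+\Phi\cdot\frac1{3D}\Bigr)=\theta^{t+1}\Phi.$$
This proves (4).

By (2),
$$\Xi(V)=\prod_{i=1}^m\bigl(1+F(\{v_i\},\{v_1,\dots,v_{i-1}\})\bigr).$$
The algorithm outputs this product with $F_t$ in place of $F$. We have $\Phi(\{v\},U)\le1$ for all $v$ and $U$, and $\ln(1+x)$ is 1-Lipschitz on $[0,\infty)$. So the logarithm of the output has error at most $m\theta^t$, which is at most $\varepsilon$ for some $t=O_D(\log(m/\varepsilon))$.

Each factor is an arithmetic formula of size $O(3^t)$ in values $w(A)$ with $|A|\le t$. It can therefore be evaluated exactly in time polynomial in $m/\varepsilon$. ∎

## 3. Expanding sets

Let $A\subseteq L$ and $B\subseteq R$ have sizes $a$ and $b$. A random perfect matching has no edge between them with probability
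$$p(a,b)=\binom{n-b}a\Big/\binom na\le(1-b/n)^a\le e^{-ab/n}.$$
The only fact we use about the distribution of $G$ is
$$\Pr[A\cup B\text{ is independent}]\le p(a,b)^\Delta.\tag{6}$$
We also use the standard bound $\sum_{j\le y}\binom mj\le(em/y)^y$, valid for real $0<y\le m$.

Let $N(T)$ be the set of vertices with a $G$-neighbour in $T$. Given $\beta$, call $S\subseteq L\cup R$ **expanding** if $|N(T)|\ge\beta|T|$ for *every* $T\subseteq S$. This can be tested in time $2^{|S|}\operatorname{poly}(n)$. Two properties are immediate.

- **(E1)** If $N(A)\cap N(B)=\emptyset$, then $A\cup B$ is expanding if and only if both $A$ and $B$ are.
- **(E2)** An expanding set has at most $n/\beta$ vertices on each side.

**Lemma 4.** *If $14\le\beta\le\Delta/3$, then whp every set of at most $n/(2\beta)$ vertices is expanding.*

*Proof.* Subsets of $L$ and subsets of $R$ have disjoint neighbourhoods. By symmetry, it suffices to show that whp $|N(T)|\ge\beta k$ for all $T\subseteq L$ of size $k$, where $1\le k\le n/(2\beta)$.

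Put $x=\beta k/n\le1/2$. If $T$ fails, then $N(T)$ lies in some $W\subseteq R$ of size $\lfloor\beta k\rfloor$. For fixed $T$ and $W$ this has probability at most $x^{\Delta k}\le x^{3\beta k}$, by (6). So some $k$-set fails with probability at most
$$\Bigl(\frac{e\beta}x\Bigr)^k\Bigl(\frac ex\Bigr)^{\beta k}x^{3\beta k}=\bigl(x\cdot\beta e^{\beta+1}x^{2\beta-2}\bigr)^k\le\bigl(x\cdot4e\beta(e/4)^\beta\bigr)^k\le x^k.$$
The last step holds because $4e\beta(e/4)^\beta$ is below $0.7$ at $\beta=14$ and decreases from there. Finally, $x^k\le(\beta/n)\,k\,2^{1-k}$, and these bounds sum to at most $4\beta/n$. ∎

**The plan.** To approximate a quantity $Z$, it suffices to find a quantity $Z^*$ that has an FPTAS and whp satisfies
$$|Z^*-Z|\le e^{-cn}Z\tag{7}$$
for a constant $c>0$. Indeed, if $\varepsilon\ge4e^{-cn}$, then $|\ln(Z^*/Z)|\le\varepsilon/2$, and we approximate $Z^*$ with accuracy $\varepsilon/2$. Otherwise we compute $Z$ by exhaustive enumeration, in time $e^{O(n)}\le\operatorname{poly}(1/\varepsilon)$.

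## 4. Independent sets: proof of Theorem 1

Put $\beta=\Delta/3\ge14$ and $\Lambda=1+\lambda$, so that $\Lambda^\beta\ge9\Delta^2$. Write $Z=Z(G,\lambda)$. Counting the subsets of $R$ shows that $Z\ge\Lambda^n$.

Let $Z_L$ be the total weight of the independent sets $I$ for which $I\cap L$ is expanding. Define $Z_R$ likewise, and take $Z^*=Z_L+Z_R$.

**Computing $Z^*$.** Given $I\cap L=A$, the set $I\cap R$ is an arbitrary subset of $R\setminus N(A)$. Hence
$$Z_L=\Lambda^n\sum_{A\subseteq L}w(A),\qquad w(A)=\lambda^{|A|}\Lambda^{-|N(A)|}\,\mathbf 1[A\text{ is expanding}].$$
Let $H$ join two vertices of $L$ when they have a common neighbour, and let $D=\Delta^2$. Condition (i) of Lemma 3 follows from (E1), and (iii) is clear.

For (ii), note that $w(A)\le(\lambda\Lambda^{-\beta})^{|A|}$. If $\lambda\le1$, then $\lambda\Lambda^{-\beta}\le1/(9\Delta^2)$ by hypothesis. For $\lambda\ge1$ the function $\lambda\Lambda^{-\beta}$ is decreasing, so it is at most $2^{-\beta}\le1/(9\Delta^2)$ by (1). Lemma 3 therefore gives an FPTAS for $Z_L$, and similarly for $Z_R$.

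It remains to prove (7). We have $Z^*-Z=W_2-W_0$, where $W_j$ is the total weight of the independent sets that $Z^*$ counts $j$ times.

**Sets counted twice.** By (E2), such a set has at most $2n/\beta$ vertices. So
$$W_2\le(5\Lambda)^{2n/\beta}\sum_{I\subseteq L\cup R}\Bigl(\frac\lambda{5\Lambda}\Bigr)^{|I|}=5^{2n/\beta}\,\Lambda^{2n/\beta}\Bigl(1+\frac\lambda{5\Lambda}\Bigr)^{2n}\le\Lambda^{n/3}\Lambda^{n/7}\Lambda^{2n/5}\le\Lambda^{0.9n}.$$
The three factors are bounded using, in order, $5^6\le9\Delta^2\le\Lambda^\beta$, then $\beta\ge14$, then $\lambda/\Lambda\le\ln\Lambda$.

**Sets not counted.** Call a set *balanced* if it has more than $n/(2\beta)=3n/(2\Delta)$ vertices on each side. By Lemma 4, whp every uncounted independent set is balanced.

If a balanced set has sides of sizes $a$ and $b$, with $a+b=k$, then
$$\frac{ab}n\ge\frac3{2\Delta}\max(a,b)\ge\frac{3k}{4\Delta},\qquad\text{so}\qquad p(a,b)^{\Delta-1}\le e^{-0.7k}.$$
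Use this for $\Delta-1$ of the factors in (6), and keep the last factor exact. The expected number of balanced independent $k$-sets is then at most
$$e^{-0.7k}\sum_{a+b=k}\binom na\binom nb\,p(a,b)=e^{-0.7k}\,2^k\binom nk.$$
The equality holds because the sum counts the independent $k$-sets of a single perfect matching: choose $k$ edges and one end of each.

Let $\rho=2e^{-0.7}$, which is less than 1 since $\ln2<0.7$. By Markov's inequality, with probability at least $1-1/n$, there are at most $n^2\rho^k\binom nk$ balanced independent $k$-sets for every $k$. Thus whp
$$W_0\le n^2(1+\rho\lambda)^n.$$

Combining the two bounds gives
$$\frac{|Z^*-Z|}Z\le(1+\lambda)^{-n/10}+n^2\Bigl(\frac{1+\rho\lambda}{1+\lambda}\Bigr)^n.$$
This proves (7) for large $n$. ∎

The two properties of $G$ used here do not involve $\lambda$. So one set of graphs serves all fugacities in Theorem 1.

## 5. Colourings: proof of Theorem 2

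Put $\beta=\sqrt\Delta\ge4q\ln\Delta$. This forces $\Delta>144$, and hence $14\le\beta\le\Delta/3$, so Lemma 4 applies. Let $Z$ be the number of proper $q$-colourings, and let $Q=\lfloor q/2\rfloor\lceil q/2\rceil$. Using disjoint sets of colours on the two sides shows that $Z\ge Q^n$.

For $X\subseteq[q]$, give each $v\in L$ the palette $P(v)=X$, and give each $v\in R$ the palette $P(v)=[q]\setminus X$. The *defect set* of a colouring $\sigma$ is
$$S_X(\sigma)=\{v:\sigma(v)\notin P(v)\}.$$
Let $Z_X$ count the proper colourings for which $S_X(\sigma)$ is expanding. Take $Z^*=\sum_XZ_X$, summed over $\emptyset\ne X\subsetneq[q]$.

**Computing $Z^*$.** Fix such an $X$. An edge between two non-defects is always properly coloured. So once the defects are coloured, the other vertices choose their colours independently. The number of proper colourings with defect set exactly $S$ is therefore $|X|^n(q-|X|)^nw_0(S)$, where
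$$w_0(S)=\sum_\varphi\ \prod_{v\in S}\frac1{|P(v)|}\prod_{v\in N(S)\setminus S}\frac{|P(v)\setminus\varphi(S\cap N(v))|}{|P(v)|}.$$
Here $\varphi$ ranges over the proper colourings of $G[S]$ with $\varphi(v)\notin P(v)$ for all $v\in S$. Put $w(S)=w_0(S)\,\mathbf 1[S\text{ is expanding}]$, so that $Z_X=|X|^n(q-|X|)^n\sum_Sw(S)$.

Let $H$ join the vertices at distance 1 or 2 in $G$, and let $D=\Delta^2$. If $A,B$ are disjoint and not joined in $H$, then $A\cup N(A)$ and $B\cup N(B)$ are disjoint. The formula for $w_0$ and (E1) then give (i). The formula also gives (iii).

For (ii), the colour of a defect belongs to the palette of each of its neighbours. So each factor of the last product is at most $1-1/q$. If $S$ is expanding, there are at least $(\beta-1)|S|$ such factors. Hence
$$w(S)\le\bigl(qe^{-(\beta-1)/q}\bigr)^{|S|}\le(2q\Delta^{-4})^{|S|}\le(9\Delta^2)^{-|S|}.$$
Lemma 3 gives an FPTAS for each $Z_X$, and so for $Z^*$.

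**Every colouring is counted.** Let $k=\lceil2n\ln\Delta/\Delta\rceil$. By (6), the probability that some independent set has $k$ vertices on each side is at most
$$(en/k)^{2k}e^{-\Delta k^2/n}\le\Bigl(\frac e{2\ln\Delta}\Bigr)^{2k}\to0.$$
Suppose that there is no such set, and that the conclusion of Lemma 4 holds. Given a proper colouring $\sigma$, let $X$ be the set of colours used fewer than $k$ times on $R$. Every other colour is used fewer than $k$ times on $L$. So
$$|S_X(\sigma)|\le q(k-1)\le\frac{2qn\ln\Delta}\Delta\le\frac n{2\beta},$$
and $S_X(\sigma)$ is expanding. Also $X\ne\emptyset,[q]$, since otherwise a whole side would consist of defects. Thus $Z^*$ counts $\sigma$.

**Few colourings are counted twice.** Fix $X\ne Y$, and suppose that both $Z_X$ and $Z_Y$ count $\sigma$. By (E2), the set $S=S_X(\sigma)\cup S_Y(\sigma)$ has at most $4n/\beta<n$ vertices.

Outside $S$, the side $L$ uses only the $a$ colours in $X\cap Y$, and $R$ uses only the $b$ colours outside $X\cup Y$. Here $a,b\ge1$ and $a+b\le q-1$. Since $\lceil q/2\rceil\le2q/3$,
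$$ab\le\lfloor q/2\rfloor\bigl(\lceil q/2\rceil-1\bigr)\le Qe^{-3/(2q)}.$$
The number of ways to choose $S$ and its colours is at most
$$(eq\beta/2)^{4n/\beta}\le\Delta^{4n/\beta}\le e^{n/q}.$$
So there are at most $e^{n/q}(ab)^n\le e^{-n/(2q)}Q^n$ such colourings. Summing over the pairs $X\neq Y$, whp
$$0\le Z^*-Z\le4^qe^{-n/(2q)}Z.$$
This proves (7) for large $n$. ∎

## 6. Two remarks

**Simple graphs.** In the bipartite configuration model, $\Delta n$ half-edges on each side are matched uniformly at random. For $a+b\le n$,
$$\Pr[A\cup B\text{ is independent}]=\prod_{i=0}^{\Delta a-1}\Bigl(1-\frac{\Delta b}{\Delta n-i}\Bigr)\le\prod_{j=0}^{a-1}\Bigl(1-\frac b{n-j}\Bigr)^\Delta=p(a,b)^\Delta.$$
For $a+b>n$ the probability is zero. So (6), and with it both theorems, hold in this model. It is classical that, for fixed $\Delta$, this graph is simple with probability bounded away from zero, and is uniform when conditioned on being simple (see [15]). Both theorems therefore hold for uniformly random simple $\Delta$-regular bipartite graphs.

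**Running time.** As written, Lemma 3 takes time $(m/\varepsilon)^{O(D\log(3C))}$. A small change makes the exponent logarithmic in $D$, as it is for the cluster expansion. Let the call $F(A,U')$ in (3) keep its budget $t$, and give budget $t-1$ to the other two calls.

Since $\frac D{D+1}+\frac3{4D}\le1$, induction on $|U|$ with the same estimates bounds the error by $(8/9)^t\Phi(A,U)$. It also bounds the number of leaves of the recursion by $(8D)^t(1+1/D)^{d(A,U)}$. The time in Lemma 3 becomes $(m/\varepsilon)^{O(\log(CD))}$.
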